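\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Macroscopic determinism after Rayleigh-Taylor breakdown\\ for porous media flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Muskat interface can turn over and lose its smoothness, and its continuations
as a weak solution are far from unique. Otto's relaxation, supplemented with
entropy inequalities, is a candidate for selecting the evolution, but its
uniqueness is an open problem. We prove that in a long channel it does select
the macroscopic evolution. In every dimension, for all viscosities and for
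arbitrary measurable data, the pressure becomes one-dimensional and the volume
fraction on each cross-section converges to the entropy solution of an explicit
scalar conservation law. The rate is algebraic in the aspect ratio and uniform
under small diffusion. As an application we compute the time at which a tall
Muskat wave flattens, whether or not it breaks on the way.
\end{abstract}

\section{Introduction}

Two incompressible fluids, with densities $\rho_1,\rho_2$ and mobilities
$m_1,m_2>0$ (permeability divided by viscosity), fill the porous channel
$$
\Omega_\ep=(\R/\ep\Z)^d\times\R,\qquad d\geq 1 .
$$
Points are written $(x,z)$ and $e$ is the vertical unit vector. The average of
a function $f$ over the cross-section at height $z$ is $\overline f(z)$, and
space integrals are normalized by $\int f=\int_\R\overline f\,dz$. Let
$s\in[0,1]$ be the volume fraction of the first fluid. Each fluid follows
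Darcy's law with a common pressure $p$, periodic in $x$:
\begin{equation}\label{darcy}
v_j=-m_j(\nabla p+g\rho_je),\qquad u=sv_1+(1-s)v_2 .
\end{equation}
Given the total flux $U\in\R$, the equations of motion are
\begin{equation}\label{inc}
\dv u=0,\qquad \overline{u\cdot e}=U,
\end{equation}
\begin{equation}\label{mass}
\pa_ts+\dv(sv_1)=0 .
\end{equation}
When $s$ takes only the values $0$ and $1$ we have $sv_1=su$, and this is the
Muskat problem in weak form. Allowing intermediate values gives Otto's
relaxation \cite{Otto}. For $m_1=m_2=g=\rho_1=-\rho_2=1$ the function
$\rho=2s-1$ solves $\rho_t+\dv(\rho u)+\pa_z\rho^2=0$, which is called
macroscopic IPM in \cite{CFG}.

We shall use the notation
$$
\la(k)=m_1k+m_2(1-k),\quad \la'=m_1-m_2,\quad N=m_1m_2,\quad
\phi(k)=\frac{m_1k}{\la(k)},
$$
$$
w=v_1-v_2,\qquad b_k=v_1-\phi(k)w,\qquad \sigma=\la'U-Ng(\rho_1-\rho_2).
$$
Note that $\phi'=N/\la^2$. The number $\sigma$ measures the contrast between
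the fluids, and we assume that it is not zero. Exchanging the labels changes
its sign, so \emph{we take $\sigma<0$}. From
$m_2v_1-m_1v_2=-Ng(\rho_1-\rho_2)e$ one gets, for $0\le k\le1$,
\begin{align}
(s-k)b_k&=sv_1-\phi(k)u-\gamma(k)e,\qquad
\gamma(k)=-Ng(\rho_1-\rho_2)\frac{k(1-k)}{\la(k)},\label{id1}\\
\la(s)w&=\la'(u-Ue)+\sigma e.\label{id2}
\end{align}
In particular $sv_1=\phi(s)u+\gamma(s)e$, and the Kruzhkov entropy
inequalities for \eqref{mass} take the form
\begin{equation}\label{entropy}
\pa_t|s-k|+\dv(|s-k|b_k)\leq0,\qquad 0\le k\le 1 .
\end{equation}
On a smooth sharp interface, with normal $n$ pointing into the second fluid,
the left side of \eqref{entropy} is surface measure multiplied by
$$
-\frac{2Nk(1-k)}{\la(k)}\,(\nabla p^2-\nabla p^1)\cdot n,
$$
where $\nabla p^j$ is the trace from fluid $j$. Thus \eqref{entropy} is the
Rayleigh-Taylor condition. A classical solution is an entropy solution until
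that condition breaks down, and from then on an entropy solution has to depart
from it.

There is an evident one-dimensional model. Put
$$
P(k)=-\frac{U+g(m_1\rho_1k+m_2\rho_2(1-k))}{\la(k)},\qquad
F(k)=Uk+\sigma\frac{k(1-k)}{\la(k)} .
$$
Then
\begin{equation}\label{PF}
u-Ue=-\la(s)\big(\nabla p-P(s)e\big),\qquad P'=\frac{\sigma}{\la^2},\qquad
F''=-\frac{2\sigma N}{\la^3}>0 .
\end{equation}
If one \emph{assumes} that $p$ does not depend on $x$ (Dupuit's hypothesis),
then $S=\overline s$ satisfies $\nabla p=P(S)e$ and
\begin{equation}\label{law}
\pa_tS+\pa_zF(S)=0 .
\end{equation}
For equal viscosities this is Burgers' equation. Without gravity it has the
form of Koval's model of viscous fingering \cite{Koval}. The hypothesis is far
from obvious, since an unstable flow could keep producing eddies as wide as the
channel, or smaller.

1. Stable Muskat graphs that turn over were found by Castro, C\'ordoba,
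Fefferman, Gancedo and L\'opez-Fern\'andez \cite{turning,annals}, and the
subsequent loss of smoothness was proved in \cite{breakdown}. Convex
integration gives infinitely many mixing solutions from unstable interfaces
\cite{Sz,CCF,LM} and from turned ones \cite{CFM}. Their coarse-grained
densities are not unique either. Otto \cite{Otto} derived \eqref{law} for a
flat interface from the gradient flow structure; see also \cite{GO}, and
\cite{Otto2} for a stability result in the flat case. Castro, Faraco and
Gebhard \cite{CFG} constructed entropy solutions for a short time, for equal
viscosities and unstable analytic graphs. They ask for a deterministic
macroscopic evolution, and they list uniqueness, rougher interfaces, interfaces
that are not graphs and unequal mobilities as open questions.

2. Long-channel reductions are derived formally in \cite{Yortsos}. They have
been justified in the presence of a Brinkman term \cite{AJ}, and studied with
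capillary diffusion in \cite{MR}. Upper bounds for the growth of the mixing
zone of miscible fluids are given in \cite{MO}. Systems with a common pressure
and different drifts also occur in cross-diffusion. There, compactness
arguments have recently produced weak solutions in one dimension \cite{Sk} and
in all dimensions \cite{cross}, the latter through strong convergence of the
pressure gradient along a subsequence of viscous approximations.

In Section 2 we prove Dupuit's hypothesis for every entropy solution, with a
rate in $\ep$ that does not depend on the data. In Section 3 we deduce the main
result, Theorem \ref{main}: the average $S$ is close to the unique entropy
solution of \eqref{law}, before and after shocks form. Section 4 applies this
to Muskat waves of large amplitude.

These results stop short of a well-posedness theory. We do not prove uniqueness
for fixed $\ep$, we do not describe $s$ inside a cross-section, and we do not
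claim that the exponents are sharp. Nor do we prove that
\eqref{darcy}--\eqref{entropy} has a solution for all data. For that reason we
work in a larger class, which contains the diffusive approximations.

\section{One-dimensional pressure after breakdown}

Fix $T>0$. Throughout, $C$ and $c$ are positive constants that depend only on
$d,m_1,m_2,g\rho_1,g\rho_2,U$ and $T$.

Let $0\le\delta\le1$. We call $(s,p)$ a \emph{$\delta$-solution} in
$\Omega_\ep\times[0,T]$ if the following conditions hold, all functions being
jointly measurable.
\begin{itemize}
\item $0\le s\le1$, and $s$ is weak-$*$ continuous in time.
\item For almost every $t$ we have $p(t)\in H^1_{loc}$,
$\sup_a\int_{a<z<a+1}|\nabla p(t)|^2<\infty$, and \eqref{darcy}, \eqref{inc}
hold.
\item There are vector fields $r,r_k$ and measures $\mu_k\ge0$, for
$0\le k\le1$, such that in distributions on $\Omega_\ep\times(0,T)$
\begin{equation}\label{approx}
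\pa_ts+\dv(sv_1+r)=0,\qquad \pa_t|s-k|+\dv(|s-k|b_k+r_k)=-\mu_k .
\end{equation}
\item $|r|,|r_k|\le\varrho$, where
$\sup_a\int_0^T\!\int_{a<z<a+1}\varrho^2\le\delta^2$.
\end{itemize}
Entropy solutions are the case $\delta=0$. We write $S=\overline s$ and
$$
h=\ep^{1/3}+\delta .
$$

\begin{thm}\label{dupuit}
Let $0<\ep\le1$. Every $\delta$-solution satisfies
$$
\sup_a\int_0^T\!\!\int_{a<z<a+1}|\nabla p-P(S)e|^2\le Ch^{1/2}.
$$
\end{thm}

The proof uses a two-point interaction functional built on
$(s-s')|s-s'|$. Functionals of this kind are a known tool for scalar
conservation laws, going back to Varadhan; see Golse and Perthame \cite{GP} and
Goldman, Josien and Otto \cite{GJO}. Here the nonlocal velocity contributes
terms as large as the good one, so it cannot be treated as an error. The point
is that, for a kernel adapted to Darcy's law, all the terms combine into a sum
of squares. We divide the argument into five steps.

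\medskip
1. First, we bound the energy in slabs of height $\ep$. Let $\nabla q$ be
uniformly locally square integrable. Suppose that $y=\alpha\nabla q+y_0$, with
$c\le\alpha\le C$ and $|y_0|\le C$, satisfies $\dv y=0$ and
$\overline{y\cdot e}=0$. We claim that
\begin{equation}\label{slab}
\int_{a<z<a+\ep}|\nabla q|^2\le C\ep\qquad\text{for all }a.
\end{equation}
Indeed, for $\theta=\exp(-c_0|z-a|/\ep)$, Poincar\'e's inequality on the
cross-sections gives
$$
\int\theta\,y\cdot\nabla q=\int\theta\,y\cdot\nabla(q-\overline q)
=-\int\theta'\,(y\cdot e)(q-\overline q)\le Cc_0\int\theta(|\nabla q|^2+1).
$$
The left side is at least $c\int\theta|\nabla q|^2-C\int\theta$, and a small
$c_0$ yields \eqref{slab}.

By \eqref{PF}, this applies to $q=p$ with $y=Ue-u$. So $\nabla p$, $v_1$ and
$b_k$ are bounded in $L^2$ of every unit slab, and we may assume $h<1/2$.
Testing \eqref{approx} with a cut-off we also obtain
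\begin{equation}\label{mu}
\mu_k\big(\{|z-a|<2\}\times(0,T)\big)\le C .
\end{equation}

\medskip
2. Second, we prove the inequality on which everything rests. It involves no
time derivatives. Let $\chi_k$ be the indicator function of $\{s>k\}$.

\begin{lemma}\label{box}
Let $B$ be a probability space, with inner product $\av{\cdot,\cdot}$ and norm
$\|\cdot\|$ on $L^2(B;\R^{d+1})$. Let $G$ be an orthogonal projection of this
space with $Ge=0$. Let $s:B\to[0,1]$ be measurable, $\xi\in\R$ and $\pi=G\pi$,
with $|\xi|+\|\pi\|\le C$. Define $v_j,u,w,b_k$ with $\xi e+\pi$ in place of
$\nabla p$, and suppose that $\|Gu\|+|\av{u,e}-U|\le\eta$. Then
$$
X:=\int_0^1\av{|s-k|b_k,\,G(\chi_ke)}\,dk\ \ge\ c\|\pi\|^4-C\eta .
$$
\end{lemma}

\noindent\emph{Proof.} Since $|X|\le C$, we may assume that $\eta$ is small.
We have $\av{\pi,e}=0$ and
$$
w=w_0e-\la'\pi,\qquad b_k=\beta(k)e-\ell(k)\pi ,
$$
where $w_0=\av{w,e}$, $\beta(k)=\av{v_1,e}-\phi(k)w_0$ and $\ell=N/\la$. Hence
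\begin{equation}\label{der}
\beta'=-w_0\phi',\qquad \ell'=-\la'\phi' .
\end{equation}
By \eqref{id2}, $\av{\la(s)w,e}=\sigma+O(\eta)$ and
$\av{\la(s)w,\pi}=O(\eta)$. The first relation gives $\|w\|\ge c$. Together
they give $\av{\la(s)w,w}=\sigma w_0+O(\eta)$. Therefore
\begin{equation}\label{w0}
-C\le w_0\le -c .
\end{equation}

Let $f_k^+=(s-k)_+$ and $f_k^-=(k-s)_+$. For vector fields $y,y'$ set
\begin{align*}
I_k(y,y')&=\av{G(f_k^+y),G(f_k^-y')},\\
H_k(y,y')&=\av{y,\ \chi_kG(f_k^-y')-(1-\chi_k)G(f_k^+y')}.
\end{align*}
The function $k\mapsto I_k(y,y')$ is Lipschitz and vanishes at $k=0$ and
$k=1$. As $\pa_kf_k^+=-\chi_k$ and $\pa_kf_k^-=1-\chi_k$, for almost every $k$
we have
\begin{equation}\label{sym}
H_k(y,y')+H_k(y',y)=-\pa_k\big[I_k(y,y')+I_k(y',y)\big].
\end{equation}
Since $Ge=0$, we have $X=\int_0^1H_k(e,b_k)\,dk$. Now expand
$$
w_0H_k(e,b_k)-\ell H_k(\pi,w)
=w_0\beta H_k(e,e)-w_0\ell\big[H_k(e,\pi)+H_k(\pi,e)\big]+\la'\ell H_k(\pi,\pi).
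$$
Only the symmetric part of $H_k$ appears on the right. We integrate by parts in
$k$, using \eqref{sym} and \eqref{der}:
\begin{align}
w_0X-\int_0^1\ell H_k(\pi,w)\,dk
&=-\int_0^1\phi'\Big(w_0^2I_k(e,e)-w_0\la'\big[I_k(e,\pi)+I_k(\pi,e)\big]
+\la'^2I_k(\pi,\pi)\Big)dk\nonumber\\
&=-\int_0^1\phi'\,I_k(w,w)\,dk.\label{parts}
\end{align}

Put $J_k^\pm=G(f_k^\pm w)$. Applying $G$ to $u=v_2+kw+(s-k)w$ gives
\begin{equation}\label{JJ}
\la(k)\pi=J_k^+-J_k^--Gu .
\end{equation}
Because $\ell=\phi'\la$, it follows that
\begin{align*}
\ell H_k(\pi,w)
&=\phi'\av{J_k^+-J_k^-,\ \chi_kJ_k^--(1-\chi_k)J_k^+}+O(\eta)\\
&=\phi'\big(I_k(w,w)-D_k\big)+O(\eta),
\end{align*}
where
$$
D_k=\|\chi_kJ_k^-\|^2+\|(1-\chi_k)J_k^+\|^2 .
$$
When this is inserted in \eqref{parts}, the terms with $I_k$ cancel and leave
$$
-w_0X=\int_0^1\phi'(k)D_k\,dk+O(\eta).
$$
By \eqref{w0} we get $X\ge cD-C\eta$, where $D=\int_0^1D_k\,dk\le C$.

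It remains to bound $\pi$ in terms of $D$. Given an integer $M\geq1$, choose
$k_i\in(\frac{i-1}M,\frac iM)$, $1\le i\le M$, with $\sum_iD_{k_i}\le MD$, and
let $k_0=0$, $k_{M+1}=1$. Partition $B$ into $A_0=\{s\le k_1\}$ and
$A_i=\{k_i<s\le k_{i+1}\}$, $1\le i\le M$. On $A_i$ we write \eqref{JJ} as
$$
\la(k_{i+1})\pi=J^+_{k_{i+1}}-J^-_{k_i}+\big(J^-_{k_i}-J^-_{k_{i+1}}\big)-Gu .
$$
The squared norm on $A_i$ of the first term is at most $D_{k_{i+1}}$, and is
zero if $i=M$. That of the second is at most $D_{k_i}$, and is zero if $i=0$.
The third term has norm at most $2\|w\|/M$. Summing over $i$,
$$
\|\pi\|^2\le C\big(MD+M^{-1}+\eta^2\big).
$$
Optimizing in $M$ gives $\|\pi\|^4\le C(D+\eta^4)$, and the lemma follows.
\hfill$\Box$

\medskip
3. Third, we apply the lemma in boxes that are much longer than they are wide.
Let
$$
\ep^{1/3}\le L\le1,\qquad \eta=\sqrt{\ep/L},\qquad B_a=\{a<z<a+L\}.
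$$
Since $h<1/2$, we have $L\ge4\ep$. We give $B_a$ its normalized measure, and
write $\av{\cdot}_a$, $\av{\cdot,\cdot}_a$ and $\|\cdot\|_a$ for the mean,
inner product and norm. Let $G_a$ be the orthogonal projection onto gradients
of $H^1$ functions that vanish at $z=a$ and $z=a+L$. It annihilates
divergence-free fields, in particular $e$, and
$G_a(\overline fe)=(\overline f-\av f_a)e$.

If $q$ satisfies \eqref{slab}, then
\begin{equation}\label{layer}
\big\|\nabla q-\av{\pa_zq}_ae-G_a\nabla q\big\|_a\le C\eta .
\end{equation}
To see this, let $\psi(z)$ be piecewise linear, equal to $1$ at the two ends of
$B_a$ and to $0$ at distance at least $\ep$ from them. The function
$$
q-\overline q(a)-\av{\pa_zq}_a(z-a)-\psi\,(q-\overline q)
$$
vanishes at both ends, so $1-G_a$ annihilates its gradient. Moreover
$\|\nabla(\psi(q-\overline q))\|_a^2\le C\ep/L$, by Poincar\'e's inequality and
\eqref{slab}. This proves \eqref{layer}.

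Take $\xi_a=\av{\pa_zp}_a$ and $\pi_a=G_a\nabla p$. They are bounded by
\eqref{slab}, and $\|\nabla p-\xi_ae-\pi_a\|_a\le C\eta$. The true velocity
satisfies $G_au=0$ and $\av{u,e}_a=U$. Replacing $\nabla p$ by $\xi_ae+\pi_a$
changes $u$ and $b_k$ by $O(\eta)$ in norm. Lemma \ref{box} therefore gives,
for almost every $t$ and with the true $b_k$,
\begin{equation}\label{lower}
X_a:=\int_0^1\av{|s-k|b_k,G_a(\chi_ke)}_a\,dk
\ \ge\ c\|\nabla p-\xi_ae\|_a^4-C\eta .
\end{equation}

\medskip
4. Fourth, we represent the average of the projections $G_a$ by an odd kernel.
For $|f|\le1$ with compact support, let $q$ be the finite energy solution of
$$
\Delta q=\pa_z(f-\overline f),\qquad\overline q=0,
$$
and define
$$
K*f=q+K_L*\overline f,\qquad K_L(z)=\tfrac12\sign(z)\,(1-|z|/L)_+^2 .
$$
The kernel of $f\mapsto q$ is the $z$-derivative of the Green's function of the
cylinder, with its cross-sectional mean removed. For $\ep=1$ it is
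$O(|(x,z)|^{-d})$ at the origin and decays exponentially. By scaling, its $L^1$
norm is $C\ep$ in general. Thus
\begin{equation}\label{K}
K\text{ is odd},\qquad\|K\|_{L^1}\le CL,\qquad
\|\nabla K*f\|_{L^2}\le C\|f\|_{L^2}.
\end{equation}

Step 1 applies to $q$, with $y=\nabla q-(f-\overline f)e$. So \eqref{layer}
gives $\nabla q=G_a((f-\overline f)e)+O(\eta)$ in $\|\cdot\|_a$. Also
$$
\pa_z(K_L*\overline f)(z)=\frac1L\int_{z-L}^z\big(\overline f(z)-\av f_a\big)\,da .
$$
Consequently, for every compactly supported $y\in L^2$,
\begin{equation}\label{average}
\Big|\int y\cdot\nabla K*f-\int_\R\av{y,G_a(fe)}_a\,da\Big|
\le C\eta\int_\R\|y\|_a\,da .
\end{equation}

\medskip
5. Fifth, we use the evolution equation to show that $X_a$ is small on average.
Fix $a_0$, and let $\theta=\theta_1(z)\theta_2(t)$ be a smooth cut-off with
$0\le\theta_i\le1$. We take $\theta_1=1$ for $|z-a_0|\le1$, with support in
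$|z-a_0|<2$ and $|\theta_1'|\le2$. We take $\theta_2$ with support in $(0,T)$
and $\int|\theta_2'|\le2$. Let $\widetilde K$ be the convolution of $K$ with an
even space-time mollifier. It is odd in space-time, and
$\|\widetilde K\|_{L^1}\le CL$. Define
$$
\zeta_k=\theta\,\widetilde K*\big(\theta\sign(k-s)\big),\qquad
\zeta=\theta\,\widetilde K*\theta .
$$
We test the second equation of \eqref{approx} with $\zeta_k$ and integrate in
$k$. To this we add the first equation, written for $s-\frac12$ and tested with
$\zeta$.

For $s,s'\in[0,1]$ one has
$$
\int_0^1|s-k|\sign(k-s')\,dk+s-\tfrac12=(s-s')|s-s'| .
$$
Let $Q,Q'$ denote space-time points, and $s,s'$ the values of $s$ there. The
terms with a time derivative add up to
$$
\iint(s-s')|s-s'|\ \pa_t\big[\theta(Q)\widetilde K(Q-Q')\big]\,\theta(Q')\,dQ\,dQ' .
$$
The kernel $\pa_t\widetilde K$ is even and $(s-s')|s-s'|$ is antisymmetric, so
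the part containing $\pa_t\widetilde K$ vanishes. The part containing
$\pa_t\theta$ is $O(L)$.

The terms with $\mu_k$ are $O(L)$, by \eqref{mu} and $|\zeta_k|\le CL$. The
flux term with $\zeta$ is $O(L)$, because $|\nabla\zeta|\le CL$. The same bound
holds when the gradient falls on the first factor $\theta$ of $\zeta_k$. What
is left of the terms with $r_k$ is $O(\delta)$, by \eqref{K}. Removing the
mollifier, which is allowed by \eqref{K}, we arrive at
$$
\Big|\int_0^1\!\!\int_0^T\!\!\int\theta\,|s-k|b_k\cdot
\nabla K*\big(\theta\sign(k-s)\big)\,dt\,dk\Big|\le C(L+\delta).
$$
We now apply \eqref{average}. On $B_a$ we have $\theta=\theta(a,t)+O(L)$, and
$G_a(\sign(k-s)e)=-2G_a(\chi_ke)$ for almost every $k$. Hence
$$
\Big|\int_0^T\!\!\int_\R\theta(a,t)^2X_a\,da\,dt\Big|\le C(L+\eta+\delta).
$$
Combining this with \eqref{lower} and letting $\theta_2\to1$, we obtain
\begin{equation}\label{quartic}
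\int_0^T\!\!\int_{a_0-1}^{a_0+1}\|\nabla p-\xi_ae\|_a^4\,da\,dt
\le C\Big(L+\sqrt{\ep/L}+\delta\Big).
\end{equation}

Finally, $\la$ and $\la P$ are affine functions. Averaging the first identity
of \eqref{PF} over a cross-section therefore gives
$$
P(S)-\xi_a=\overline{\la(s)(\pa_zp-\xi_a)}\,/\la(S),
$$
so that
\begin{equation}\label{PS}
\|P(S)-\xi_a\|_a\le C\|\nabla p-\xi_ae\|_a .
\end{equation}
Theorem \ref{dupuit} follows from \eqref{quartic} with $L=\ep^{1/3}$,
\eqref{PS} and the Cauchy-Schwarz inequality. \hfill$\Box$

\section{The macroscopic law}

We can now identify the evolution of the cross-sectional average. No assumption
is made on the initial configuration, which may also depend on $\ep$.

\begin{thm}\label{main}
Let $0<\ep\le1$, let $(s,p)$ be a $\delta$-solution, and let
$h=\ep^{1/3}+\delta$. Let $S^*$ be the entropy solution of \eqref{law} with
initial datum $S(\cdot,0)$. Then
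\begin{equation}\label{weak}
\sup_{0\le t\le T}\ \sup_{a<a'}\ \Big|\int_a^{a'}(S-S^*)(z,t)\,dz\Big|\le Ch^{1/28},
\end{equation}
\begin{equation}\label{strong}
\sup_a\int_0^T\!\!\int_a^{a+1}|S-S^*|\,dz\,dt\le Ch^{1/140}.
\end{equation}
In particular, the averages of any two $\delta$-solutions with the same initial
average obey the same bounds for their difference.
\end{thm}

Theorem \ref{dupuit} shows only that $S$ is almost a weak solution of
\eqref{law}. Averaging the entropy inequality gives information on
$\overline{|s-k|}$, which in general stays far from $|S-k|$. We get around this
by working with primitives. The passage from entropy inequalities to
Hamilton-Jacobi equations is in the spirit of \cite{KR,DOW}. There are four
steps.

\medskip
1. First, we average the equations. Let $\kappa=h^{1/4}$ and
$E_k=\overline{|s-k|}$, so that $|S-k|\le E_k\le1$. Let $\beta_k(S)e$ be the
value of $b_k$ when $\nabla p=P(S)e$. The function $\beta_k$ is bounded. For
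the uniform state $s=S$, $\nabla p=P(S)e$, we have $u=Ue$ and $sv_1=F(S)e$. So
\eqref{id1} gives
\begin{equation}\label{chord}
(S-k)\beta_k(S)=F(S)-F(k).
\end{equation}
The cross-sectional averages of \eqref{approx} are
\begin{equation}\label{averaged}
\pa_tS+\pa_z(F(S)+R)=0,\qquad\pa_tE_k+\pa_z\big(\beta_k(S)E_k+R_k\big)\le0,
\end{equation}
where $|R|+|R_k|\le C\,\overline{|\nabla p-P(S)e|+\varrho}$. By Theorem
\ref{dupuit},
\begin{equation}\label{R}
\sup_a\int_0^T\!\!\int_a^{a+1}(|R|+|R_k|)\,dz\,dt\le C\kappa .
\end{equation}

Let $V$ satisfy $V_z=S$ and $V_t=-F(S)-R$, and put $V_0=V(\cdot,0)$. The
function $V$ is continuous, and it is $1$-Lipschitz in $z$. Averaging over unit
intervals shows that $|V-V_0|\le C$. Define
\begin{equation}\label{HL}
W(z,t)=\min_{y\in F'([0,1])}\big[V_0(z-ty)+tF^*(y)\big],\qquad
F^*(y)=\max_{0\le k\le1}(ky-F(k)).
\end{equation}
We use the following classical facts for uniformly convex $F$
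\cite[Sections 3.3 and 3.4]{Evans}. The function $W$ is Lipschitz,
$W(\cdot,0)=V_0$, and $W_t+F(W_z)=0$ almost everywhere. Moreover
$W_z=S^*\in[0,1]$ and $\pa_zS^*\le C/t$.

In particular $|V-W|\le C$, so we may assume that $h$ is small. We shall prove
that $|V-W|\le C\kappa^{1/7}$, which is \eqref{weak}.

\medskip
2. Second, convexity bounds $V$ from above. Let $V^\tau,R^\tau$ be
mollifications in $z$ at scale $\tau\le1$. By Jensen's inequality, for
$y\in F'([0,1])$,
$$
V^\tau_t+yV^\tau_z\le yV_z^\tau-F(V^\tau_z)+|R^\tau|\le F^*(y)+|R^\tau| .
$$
We integrate along the segment from $(z-ty,0)$ to $(z,t)$. By \eqref{R}, the
integral of $|R^\tau|$ is at most $C\kappa/\tau$. Minimizing in $y$ and taking
$\tau=\sqrt\kappa$ gives $V\le W+C\sqrt\kappa$.

\medskip
3. Third, the entropy inequality bounds $V$ from below. Let $W^\tau$ be a
space-time mollification of $W$ at scale $\tau\le1$, using only later times.
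Then
$$
|W^\tau-W|\le C\tau,\qquad|D^2W^\tau|\le C/\tau,\qquad 0\le W^\tau_z\le1,\qquad
W^\tau_t+F(W^\tau_z)\le0 .
$$
Fix $z_*$. With a constant $\Lambda$ to be chosen, let
$$
Z=W^\tau-V-\Lambda\tau t-\tau|z-z_*| .
$$
We have $Z(\cdot,0)\le C_0\tau$, and $Z$ attains its maximum over
$\R\times[0,T]$ at some point $(z_0,t_0)$. Suppose that
$Z(z_0,t_0)>(C_0+1)\tau$. Put $k=W^\tau_z(z_0,t_0)$ and
$$
Y=\big(Z-Z(z_0,t_0)+\tau^3-\tau|z-z_0|-\tau|t-t_0|\big)_+ .
$$
This function is continuous, vanishes near $t=0$, and is supported in
$|z-z_0|+|t-t_0|\le\tau^2$. It satisfies $Y(z_0,t_0)=\tau^3$, $|Y_z|\le3$ and
$Y_t\in L^1$. On its support the first derivatives of $W^\tau$ vary by
$O(\tau)$. So almost everywhere on $\{Y>0\}$,
$$
Y_z=k-S+O(\tau),\qquad Y_t\le F(S)-F(k)+R-(\Lambda-C)\tau .
$$
In view of \eqref{chord}, we can fix $\Lambda$ so large that on this set
\begin{equation}\label{Y}
Y_t+\beta_k(S)Y_z\le|R|-\tau,\qquad Y_t\le CE_k+|R| .
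\end{equation}

By approximation, $Y$ is an admissible test function in the inequality of
\eqref{averaged}. The cut-off at $t=T$ contributes a term of the favorable
sign, because $E_kY\geq0$. Thus
$$
0\le\iint\Big(E_k\big(Y_t+\beta_k(S)Y_z\big)+R_kY_z\Big)
\le-\tau\iint_{\{Y>0\}}E_k+C\kappa .
$$
The second inequality of \eqref{Y} now gives
$$
c\tau^6\le\int Y(z,t_0)\,dz=\int_0^{t_0}\!\!\int Y_t\,dz\,dt\le C\kappa/\tau .
$$
This is false for $\tau=C_1\kappa^{1/7}$ with $C_1$ large. For that $\tau$ we
therefore have $Z\le(C_0+1)\tau$ everywhere. Evaluating at $z=z_*$, which was
arbitrary, we get $W\le V+C\kappa^{1/7}$. This proves \eqref{weak}.

\medskip
4. Fourth, we pass to the strong norm. Take $L=h^{1/35}$. Then
$L\ge h\ge\ep^{1/3}$, and the right side of \eqref{quartic} is at most $CL$. On
$B_a$ we split
$$
|S-S^*|\le|S-\av S_a|+|\av{S-S^*}_a|+|S^*-\av{S^*}_a| .
$$
We average over $B_a$, and integrate over $|a-a_0|\le1$ and $0<t<T$.

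Since $|P'|\ge c$, the first term contributes at most $CL^{1/4}$, by
\eqref{PS} and \eqref{quartic}. The second contributes at most $Ch^{1/28}/L$,
by \eqref{weak}. The variation of $S^*(t)$ on unit intervals is at most $C/t$,
so the third contributes at most $C\int_0^T\min(1,L/t)\,dt\le C\sqrt L$. The
sum is at most $Ch^{1/140}$, which proves \eqref{strong}. \hfill$\Box$

\medskip
In Section 2 the sign of $\mu_k$ served only to give \eqref{mu}. Hence Theorem
\ref{dupuit} also holds for signed measures whose total variations satisfy that
bound. This includes overturned classical solutions with a corresponding bound
on the space-time integral of the absolute value of the Rayleigh-Taylor
function. In Theorem \ref{main} the sign cannot be dropped. A Saffman-Taylor
finger \cite{ST} solves \eqref{darcy}--\eqref{mass}, and as $\ep\to0$ its
average tends to a traveling jump that violates the entropy condition for
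\eqref{law}.

\section{Collapse of tall waves}

We return to a channel of unit width. Besides entropy solutions, we allow
solutions with diffusion $0<\nu\le1$. By this we mean that the first two
conditions in the definition of a $\delta$-solution hold,
$\nabla s\in L^2_{loc}$, and
\begin{equation}\label{viscous}
\pa_ts+\dv\big(\phi(s)u+\gamma(s)e\big)=\nu\Delta s .
\end{equation}
Since $\dv u=0$, the chain rule gives \eqref{approx} with $r=-\nu\nabla s$ and
$r_k=-\nu\nabla|s-k|$. Testing \eqref{viscous} with $s$ times a cut-off, and
using \eqref{slab}, gives
$$
\nu\int_0^T\!\!\int_{a<z<a+1}|\nabla s|^2\le C
$$
in any channel of width at most one. So for small $\nu$ these are
$\delta$-solutions with $\delta=C\sqrt\nu$.

Take $U=0$ and $g(\rho_1-\rho_2)>0$, so that
$$
F(k)=-\frac{g(\rho_1-\rho_2)\,k(1-k)}{k/m_2+(1-k)/m_1}.
$$
We place the heavy fluid below the graph $z=Af(x)$. For smooth $f$ and equal
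viscosities this is the stable configuration from which the turning waves of
\cite{turning} start. The next result gives the volume of heavy fluid above its
level of rest, regardless of any breakdown of the interface.

\begin{thm}\label{tall}
Let $f$ be bounded and measurable on $(\R/\Z)^d$, with zero mean. Let $s$ be an
entropy solution, or a solution with diffusion $0<\nu\le1$, in
$\Omega_1\times[0,AT]$, with $s(0)$ the indicator function of $\{z<Af(x)\}$.
Then, as $A\to\infty$,
$$
\frac1A\int_{z>0}s(\cdot,At)=\sup_{E}\Big(\int_Ef\,dx+tF(|E|)\Big)+O(A^{-1/84}),
\qquad 0\le t\le T,
$$
where $E$ runs over the measurable subsets of $(\R/\Z)^d$. The error is uniform
in $t$, $f$, $\nu$ and the solution. The main term is positive for $t<T_f$ and
zero for $t\ge T_f$, where
$$
T_f=\frac1{g(\rho_1-\rho_2)}\ \sup_{0<|E|<1}
\Big(\frac{|E|}{m_2}+\frac{|E^c|}{m_1}\Big)
\Big(\frac1{|E|}\int_Ef\,dx-\frac1{|E^c|}\int_{E^c}f\,dx\Big).
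$$
\end{thm}

\noindent\emph{Proof.} The pair $s(Ax,Az,At)$, $A^{-1}p(Ax,Az,At)$ is a
solution in the channel of width $\ep=1/A$, with diffusion $\nu/A$ or none. So
Theorem \ref{main} applies with $h\le CA^{-1/3}$. The initial average is
$|\{f>z\}|$, and a primitive of it is
$$
V_0(z)=-\int(f-z)_+\,dx=\inf_E\Big(|E|z-\int_Ef\,dx\Big).
$$
Formula \eqref{HL} commutes with infima and sends $kz$ to $kz-tF(k)$. Hence
$$
W(z,t)=\inf_E\Big(|E|z-\int_Ef\,dx-tF(|E|)\Big).
$$
Since $F\le0$ and $F(0)=0$, we have $W(z,t)=0$ for $z\ge\sup f$. The asymptotic
formula is then \eqref{weak} with $a=0$ and $a'\to\infty$.

The main term vanishes exactly when $t|F(|E|)|\ge\int_Ef\,dx$ for every $E$.
As $f$ has zero mean, $\int_Ef\,dx$ equals $|E||E^c|$ times the difference
between the averages of $f$ over $E$ and over $E^c$. So this condition is
$t\ge T_f$. \hfill$\Box$

\medskip
For example, let $f=\sin2\pi x$ and $m_1=m_2=m$. The largest value of
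$\int_Ef\,dx$ with $|E|=k$ is $\pi^{-1}\sin\pi k$. Also
$\sin\pi k\le4k(1-k)$, with equality at $k=\frac12$. To leading order, the wave
$A\sin2\pi x$ therefore flattens at time
$$
\frac{4A}{\pi mg(\rho_1-\rho_2)} .
$$

\begin{thebibliography}{99}

\bibitem{AJ} A. Armiti-Juber. On the limit of a two-phase flow problem in thin
porous media domains of Brinkman-type. arXiv:2003.04812.

\bibitem{CCF} A. Castro, D. C\'ordoba and D. Faraco. Mixing solutions for the
Muskat problem. \emph{Invent. Math.} 226 (2021).

\bibitem{breakdown} A. Castro, D. C\'ordoba, C. Fefferman and F. Gancedo.
Breakdown of smoothness for the Muskat problem. \emph{Arch. Ration. Mech.
Anal.} 208 (2013).

\bibitem{turning} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and M.
L\'opez-Fern\'andez. Turning waves and breakdown for incompressible flows.
arXiv:1011.5996.

\bibitem{annals} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and M.
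L\'opez-Fern\'andez. Rayleigh-Taylor breakdown for the Muskat problem with
applications to water waves. \emph{Ann. of Math.} 175 (2012).

\bibitem{CFG} A. Castro, D. Faraco and B. Gebhard. Entropy solutions to the
macroscopic incompressible porous media equation. \emph{Anal. PDE} 18 (2025),
2241--2292.

\bibitem{CFM} A. Castro, D. Faraco and F. Mengual. Localized mixing zone for
Muskat bubbles and turned interfaces. \emph{Ann. PDE} 8 (2022).

\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg. Minimal entropy
conditions for Burgers equation. \emph{Quart. Appl. Math.} 62 (2004).

\bibitem{Evans} L. C. Evans. \emph{Partial Differential Equations}, second
edition. Amer. Math. Soc., 2010.

\bibitem{GO} N. Gigli and F. Otto. Entropic Burgers' equation via a minimizing
movement scheme based on the Wasserstein metric. \emph{Calc. Var. Partial
Differential Equations} 47 (2013).

\bibitem{GJO} M. Goldman, M. Josien and F. Otto. New bounds for the
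inhomogenous Burgers and the Kuramoto-Sivashinsky equations. \emph{Comm.
Partial Differential Equations} 40 (2015).

\bibitem{GP} F. Golse and B. Perthame. Optimal regularizing effect for scalar
conservation laws. \emph{Rev. Mat. Iberoam.} 29 (2013).

\bibitem{KR} K. H. Karlsen and N. H. Risebro. A note on front tracking and the
equivalence between viscosity solutions of Hamilton-Jacobi equations and
entropy solutions of scalar conservation laws. \emph{Nonlinear Anal.} 50
(2002).

\bibitem{Koval} E. J. Koval. A method for predicting the performance of
unstable miscible displacement in heterogeneous media. \emph{Soc. Petrol. Eng.
J.} 3 (1963).

\bibitem{LM} P. Luna-Velasco and F. Mengual. Mixing zone dynamics for the
Saffman-Taylor instability with viscosity jump. arXiv:2610.34504.

\bibitem{MR} T. Mel'nyk and C. Rohde. Muskat-Leverett two-phase flow in thin
cylindric porous media: asymptotic approach. arXiv:2411.02923.

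\bibitem{MO} G. Menon and F. Otto. Dynamic scaling in miscible viscous
fingering. \emph{Comm. Math. Phys.} 257 (2005).

\bibitem{Otto} F. Otto. Evolution of microstructure in unstable porous media
flow: a relaxational approach. \emph{Comm. Pure Appl. Math.} 52 (1999).

\bibitem{Otto2} F. Otto. Evolution of microstructure: an example. In
\emph{Ergodic Theory, Analysis, and Efficient Simulation of Dynamical
Systems}. Springer, 2001.

\bibitem{ST} P. G. Saffman and G. Taylor. The penetration of a fluid into a
porous medium or Hele-Shaw cell containing a more viscous liquid. \emph{Proc.
Roy. Soc. London A} 245 (1958).

\bibitem{Sk} J. Skrzeczkowski. Global solutions to cross-diffusion systems with
independent advections in one dimension. arXiv:2603.20153.

\bibitem{Sz} L. Sz\'ekelyhidi Jr. Relaxation of the incompressible porous media
equation. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012).

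\bibitem{Yortsos} Y. C. Yortsos. A theoretical analysis of vertical flow
equilibrium. \emph{Transp. Porous Media} 18 (1995).

\bibitem{cross} Existence of weak solutions to a two-component cross-diffusion
system with a common pressure, nonlocal interactions, and growth. Preprint,
arXiv:2612.28232.

\end{thebibliography}

\end{document}
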